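\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\lap}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Structured Matrix Recovery and Inverse Symmetric $M$-Matrix Solvers
from a Single Multiplicative Update}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jambulapati, Shiragur and Sidford (2018) proved that if a positive definite matrix is
spectrally close to a nonnegative combination of known positive semidefinite matrices, then
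such a combination can be found with polylogarithmically many matrix-vector products.
We give a short, self-contained proof of this theorem and of its application to inverse
$M$-matrices. There are three simplifications:
\begin{itemize}
\item One explicit multiplicative update, analyzed with one potential function, replaces both
the outer iteration and the packing SDP solver of earlier proofs.
\item No matrix exponential or square root is approximated. The algorithm only applies integer
powers of matrices to random sign vectors.
\item The nearly linear time solver for inverse symmetric $M$-matrices no longer calls a
Laplacian solver.
\end{itemize}
The only matrix inequality we import is H\"older's. We obtain the theorems as originally stated,
in the same oracle model, although the unspecified exponents in the running times are large.
\end{abstract}

\section{Introduction}

The Laplacian of a weighted graph is a nonnegative combination of the matrices
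$(e_i-e_j)(e_i-e_j)^\top$. Laplacian systems can be solved in nearly linear time \cite{ST04},
so a matrix that is spectrally close to a Laplacian has a good preconditioner, provided we can
find the graph. More generally, let $M_1,\dots,M_d$ be positive semidefinite (PSD), and suppose that
$\gamma B\preceq\sum_i w_i^*M_i\preceq B$ for unknown weights $w^*\ge0$.
Jambulapati, Shiragur and Sidford \cite{JSS18} showed that almost equally good weights can be
computed from $\Ot(\gamma^{-O(1)})$ products with $B$. They deduced $\Ot(n^2)$ time solvers for
inverse symmetric $M$-matrices, Laplacian pseudoinverses and perturbed Laplacians.
In this paper we give an elementary proof of their recovery theorem.

\paragraph{Earlier Proofs:}
The proof in \cite{JSS18}, like a related one of Cheng and Ge \cite{CG18}, adapts the barrier
method of Lee and Sun \cite{LS17}. The simplest proof we know of is due to Jambulapati, Li, Musco,
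Shiragur, Sidford and Tian \cite{JLMSST23}, who replace the barriers by the regret bound for matrix
multiplicative weights; see also \cite{JLT25}. In both approaches every iteration calls a
width-independent solver for packing semidefinite programs (SDPs) \cite{ALO16,PTZ16,JLT20}, which is a
second iterative method with its own convergence proof. The implementations approximate
matrix exponentials and square roots, and the application to $M$-matrices also uses a Laplacian solver.

\paragraph{The Present Proof:}
We use none of these tools. After a change of basis, the task is to place $A=\sum_iw_iM_i$ between
two matrices $L$ and $U$, up to a small additive error. We repeat the update
\[
w_i\gets\Bigl(1+\eta\,\frac{b_i-a_i}{b_i+a_i}\Bigr)w_i+\nu,\qquad
a_i=\tr\bigl[M_i(I+A-U)^p\bigr],\quad b_i=\tr\bigl[M_i(I+L-A)^p\bigr],
\]
where $p$ is large and $\eta,\nu$ are small. The analysis tracks the relative entropy between $w^*$
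and $w$, with coordinate $i$ weighted by $a_i+b_i$. These weights change over time, but the change
is paid for by the decrease of a trace potential. Since $L$ and $U$ need not be multiples of the
identity, the change of basis can come from any crude approximation to $B$. This freedom removes
the square roots and, for $M$-matrices, the Laplacian solver.

\medskip
Several ingredients have precedents. Updating $w_i$ by comparing a packing gradient with a covering
gradient comes from algorithms for positive linear programs \cite{You01,MRWZ16}. A matrix version was
proposed in \cite{JLLPT20}, where Kadison's inequality \cite{Kad52} controls the step, as it does here.
The authors of \cite{JLLPT20} report that their iteration bound rests on a monotonicity claim that fails
for matrices. Our argument needs no monotonicity, but it uses the upper bound on $\sum_iw_i^*M_i$ and
does not solve general mixed packing/covering SDPs. Small steps and the combination of a descent
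argument with an entropy argument appear in \cite{ALO16}, and our weighted entropy resembles the
area-convex regularizers of \cite{She17,BSW19}. Trace powers replace exponentials in \cite{JLT20,Vau26},
and a crude preconditioner supplies the change of basis in \cite{JLT25}. The chain of regularized matrices
in Section~\ref{sec:solvers} is the technique of \cite{LMP13,KLMMS14} as applied in \cite{JSS18}.
The facts about $M$-matrices are also those of \cite{JSS18}, and we reprove them. What we believe to be new
is the convergence proof in Section~\ref{sec:build} and the change of basis in Lemma~\ref{lem:chain}(b).

We choose parameters to keep the proof short, and the polynomial overhead that results has
degree $31$. This suffices for the theorems of \cite{JSS18}, which leave the degree unspecified. It does
not match the sharper running times of \cite{JLMSST23}, which scale as $\gamma^{-1.5}$ when $B=I$.

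\paragraph{Paper Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:results} states the results.
Section~\ref{sec:solvers} derives all of them from one refinement theorem, which is proved in
Section~\ref{sec:build}. Appendix~\ref{sec:facts} contains the facts about $M$-matrices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\textbf{Basics}: We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm,
$A\bullet B=\tr(A^\top B)$, and $A\oplus B$ for the block diagonal matrix with blocks $A,B$.
For symmetric matrices, $A\preceq B$ means that $B-A$ is PSD. Positive definite is abbreviated PD.

\medskip\noindent
\textbf{Combinations}: For PSD matrices $M_1,\dots,M_d\in\R^{n\times n}$ let $M(w)=\sum_iw_iM_i$.
If $w\ge0$ and $|c_i|\le c$ for all $i$, then
\begin{equation}\label{eq:dom}
-cM(w)\preceq\sum_ic_iw_iM_i\preceq cM(w).
\end{equation}

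\noindent
\textbf{H\"older's Inequality}: We use the following case of H\"older's inequality for Schatten norms
\cite[Chapter~IV]{Bha97}. For PSD $S$ and square matrices $F_1,\dots,F_k$,
\begin{equation}\label{eq:holder}
|\tr(F_1SF_2S\cdots F_kS)|\le\|F_1\|\cdots\|F_k\|\,\tr S^k .
\end{equation}

\noindent
\textbf{Structured Matrices}: A \emph{Z-matrix} has nonpositive off-diagonal entries.
An \emph{invertible symmetric $M$-matrix} has the form $sI-P$, where $P$ is symmetric and entrywise
nonnegative with $\|P\|<s$. Such a matrix is a PD Z-matrix. A PD Z-matrix with nonnegative row sums is
called \emph{SDDM}.

\medskip\noindent
\textbf{Running Times}: We count real arithmetic operations, and an oracle call costs at least the
length of its input and output. Algorithms are randomized and may fail with a prescribed probability
$\zeta$. The notation $\Ot$ hides factors polylogarithmic in $n$, $d$, $1/\zeta$, the inverse accuracy,
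and condition numbers, including the ratio $\lambda/\mu$ below. As in \cite{JSS18}, bounds on these
condition numbers are given to the algorithm. A factor $C$ of a matrix $CC^\top$ may be rectangular.

\subsection{Trace Estimation}

Randomness enters only through Hutchinson's estimator \cite{Hut89}.

\begin{lemma}\label{lem:sketch}
Let $F$ be a matrix with $n$ rows and let $\eta\in(0,1)$. With probability $1-\zeta$ we can estimate all
$d$ numbers $M_i\bullet FF^\top$ within a factor $1\pm\eta$, using $O(\eta^{-2}\log(2d/\zeta))$
products with $F$ and as many evaluations of the map $x\mapsto(x^\top M_ix)_{i\le d}$.
\end{lemma}

\begin{proof}
Let $x=F\xi$ for a uniformly random sign vector $\xi$, and let $Q=F^\top M_iF\succeq0$. Then
$x^\top M_ix=\xi^\top Q\xi$ has mean $\tr Q=M_i\bullet FF^\top$ and variance
$2\sum_{j\ne k}Q_{jk}^2\le2(\tr Q)^2$. By Chebyshev's inequality an average of $\lceil8\eta^{-2}\rceil$
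samples is accurate with probability at least $3/4$. The median of $O(\log(2d/\zeta))$ such averages
fails with probability at most $\zeta/d$. The same samples serve for every $i$.
\end{proof}

\section{Overview of Results}\label{sec:results}

The following problem and the four theorems after it are those of \cite{JSS18}.
Throughout, $\eps\in(0,1/2]$.

\begin{problem}[\textbf{Spectral Approximation Problem}]\label{prob:main}
Let $M_1,\dots,M_d$ be PSD, let $B$ be PD, and let $\gamma\in(0,1]$. We are promised that
\begin{equation}\label{eq:promise}
\gamma B\preceq M(w^*)\preceq B\quad\text{for some unknown }w^*\in\R^d_{\ge0},
\end{equation}
and must find $w\in\R^d_{\ge0}$ with $(1-\eps)\gamma B\preceq M(w)\preceq B$. The matrices $M_i$ are
available through two oracles. One returns $M(\alpha)x$, given $\alpha$ and $x$, in time $\T_{MV}$.
The other returns $(x^\top M_ix)_{i\le d}$, given $x$, in time $\T_{QF}$.
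\end{problem}

\begin{theorem}[\textbf{Spectral Approximation}]\label{thm:approx}
Suppose we can apply $B$, $B^{-1}$ and a matrix $C$ with $CC^\top=B$ to a vector in times $\T_B$,
$\T_{B^{-1}}$ and $\T_{SQ}$. Then Problem~\ref{prob:main} can be solved in time
\[
\Ot\bigl((\eps\gamma)^{-O(1)}(\T_B+\T_{B^{-1}}+\T_{SQ}+\T_{MV}+\T_{QF})\bigr).
\]
\end{theorem}

In the main recovery theorem, the only access to $B$ is multiplication.

\begin{theorem}[\textbf{Matrix Recovery}]\label{thm:recovery}
Suppose we can apply $B$ in time $\T_B$. Suppose that whenever $\alpha\ge0$ and $M(\alpha)$ is PD, we can
apply $M(\alpha)^{-1}$ in time $\T_{solve}$, and a matrix $C$ with $CC^\top=M(\alpha)$ in time $\T_{root}$.
Given $\beta\ge0$ and $\lambda,\mu>0$ with $\frac\gamma\lambda B\preceq M(\beta)\preceq\frac1\mu B$,
Problem~\ref{prob:main} can be solved in time
\[
\Ot\bigl((\eps\gamma)^{-O(1)}(\T_B+\T_{MV}+\T_{QF}+\T_{solve}+\T_{root})\bigr).
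\]
\end{theorem}

The perturbed Laplacian solver of \cite{JSS18} is a corollary, obtained by implementing these oracles
with Laplacian algorithms. We do not repeat that deduction. We do prove the two results on inverses,
since their proofs also become simpler.

\begin{theorem}[\textbf{Inverse $M$-Matrices}]\label{thm:mmatrix}
Given the inverse $A$ of an invertible symmetric $M$-matrix, we can compute $G$ with
$(1-\eps)A^{-1}\preceq G\preceq A^{-1}$ in time $\Ot(\eps^{-O(1)}n^2)$. Linear systems in $A$ can be solved
in time $\Ot(n^2)$, and in fact in time nearly linear in the number of nonzero entries of $A$.
\end{theorem}

\begin{theorem}[\textbf{Laplacian Pseudoinverses}]\label{thm:lap}
Given $A=\lap^\dagger$, where $\lap$ is the Laplacian of a graph with weights in
$[n^{-O(1)},n^{O(1)}]$, we can compute a Laplacian $G$ with $(1-\eps)\lap\preceq G\preceq\lap$ in time
$\Ot(\eps^{-O(1)}n^2)$. Linear systems in $A$ can be solved in time $\Ot(n^2)$.
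\end{theorem}

All four theorems follow from the next one, by different choices of $H$.

\begin{theorem}[\textbf{Refinement}]\label{thm:refine}
Let $B\preceq H\preceq\kappa B$. Suppose we can apply $H^{-1}$, $H^{-1}B$ and a matrix $Z$ with
$ZZ^\top=H^{-1}$ in time $\T$. Then Problem~\ref{prob:main} can be solved in time
\[
\Ot\Bigl(\bigl(\tfrac{\kappa}{\eps\gamma}\bigr)^{O(1)}(\T+\T_{MV}+\T_{QF})\Bigr).
\]
\end{theorem}

\section{Recovery Algorithms and Solvers}\label{sec:solvers}

In this section we assume Theorem~\ref{thm:refine} and deduce the other results.

\subsection{Recovery from Matrix-Vector Products}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Apply Theorem~\ref{thm:refine} with $H=B$, $\kappa=1$ and $Z=B^{-1}C$.
\end{proof}

With weaker access we approach $B$ along a chain of matrices, and build each $H$ from the solution
for the preceding matrix.

\begin{lemma}\label{lem:chain}
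Let $B_0,\dots,B_u$ be PD matrices, each satisfying \eqref{eq:promise}, with
$\frac12B_k\preceq B_{k-1}\preceq2B_k$ for $1\le k\le u$. Suppose we know $w^0\ge0$ with
$\frac\gamma2B_0\preceq M(w^0)\preceq B_0$. Suppose we have the $MV$, $QF$ and $root$ oracles, and either
\begin{enumerate}
\item[(a)] products with each $B_k$ and the $solve$ oracle, or
\item[(b)] products with each $B_k^{-1}$.
\end{enumerate}
Then Problem~\ref{prob:main} for $B_u$ can be solved in the time of $\Ot(u(\eps\gamma)^{-O(1)})$ such operations.
\end{lemma}

\begin{proof}
Suppose $\frac\gamma2B_{k-1}\preceq M(w^{k-1})\preceq B_{k-1}$. Let $G=\frac12M(w^{k-1})=CC^\top$ and
$\kappa=8/\gamma$, so that $G\preceq B_k\preceq\kappa G$. In the two cases take
\[
\begin{array}{lllll}
\text{(a)}&H=\kappa G,&H^{-1}=\kappa^{-1}G^{-1},&H^{-1}B_k=\kappa^{-1}G^{-1}B_k,&Z=\kappa^{-1/2}G^{-1}C;\\[3pt]
\text{(b)}&H=B_kG^{-1}B_k,&H^{-1}=B_k^{-1}GB_k^{-1},&H^{-1}B_k=B_k^{-1}G,&Z=B_k^{-1}C.
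\end{array}
\]
In both cases $B_k\preceq H\preceq\kappa B_k$ and $ZZ^\top=H^{-1}$, and the last three matrices in the row
can be applied with $O(1)$ of the given operations. Theorem~\ref{thm:refine} returns $w^k\ge0$ with
$(1-\eps)\gamma B_k\preceq M(w^k)\preceq B_k$. Since $\eps\le\frac12$, we can continue to $k=u$,
allowing each call failure probability $\zeta/u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recovery}]
Let $\sigma_k=2^{-k}\lambda/\gamma$ and $u=1+\lceil\log_2(\lambda/(\gamma\mu))\rceil$. Set
$B_k=B+\sigma_kM(\beta)$ for $k<u$, and $B_u=B$. For $k<u$ the weights $w^*+\sigma_k\beta$ show that $B_k$
satisfies \eqref{eq:promise}. Consecutive matrices are within a factor $2$; for the last pair this holds because
$\sigma_{u-1}M(\beta)\preceq\mu M(\beta)\preceq B$. Finally $B\preceq\sigma_0M(\beta)$, so
$w^0=\sigma_0\beta$ satisfies $\frac12B_0\preceq M(w^0)\preceq B_0$. Apply Lemma~\ref{lem:chain}(a).
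\end{proof}

\subsection{Inverse Symmetric $M$-Matrices and Laplacians}

Here the $M_i$ are the matrices $v_iv_i^\top$, where $v_i$ ranges over the vectors $e_j$ and
$e_j-e_k$ with $j<k$. Their nonnegative combinations are exactly the symmetric Z-matrices with
nonnegative row sums. The $MV$ and $QF$ oracles take time $O(n^2)$. So does the $root$ oracle, since we
may take $C$ to have columns $\sqrt{\alpha_i}\,v_i$. We need the following facts, which are proved in
Appendix~\ref{sec:facts}.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(i)] The inverse of a PD Z-matrix is entrywise nonnegative. It is entrywise positive if the
nonzero pattern of the Z-matrix is a connected graph.
\item[(ii)] If $A^{-1}$ is a PD Z-matrix and $V=\operatorname{diag}(A\one)$, then $VA^{-1}V$ is SDDM.
\item[(iii)] If $Q$ is SDDM and $\sigma>0$, then $(Q^{-1}+\sigma I)^{-1}$ is SDDM.
\end{enumerate}
\end{lemma}

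\begin{lemma}\label{lem:sddm}
Given the inverse $N$ of an SDDM matrix $Q$, we can find $w\ge0$ with
$(1-\eps)Q\preceq M(w)\preceq Q$ in time $\Ot(\eps^{-O(1)}n^2)$.
\end{lemma}

\begin{proof}
Let $\bar\kappa$ bound the condition number of $N$. Put $\sigma_k=2^{-k}\tr N$ and
$u=1+\lceil\log_2(n\bar\kappa)\rceil$, so that $\sigma_{u-1}I\preceq N\preceq\sigma_0I$. Set
$B_k=(N+\sigma_kI)^{-1}$ for $k<u$, and $B_u=Q$. By Lemma~\ref{lem:facts}(iii) each $B_k$ satisfies
\eqref{eq:promise} with $\gamma=1$. Consecutive matrices are within a factor $2$, and
$M(w^0)=I/(2\sigma_0)$ lies between $\frac12B_0$ and $B_0$. Products with $B_k^{-1}$ take time $O(n^2)$.
Apply Lemma~\ref{lem:chain}(b).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mmatrix} and~\ref{thm:lap}]
A symmetric matrix and its pseudoinverse are block diagonal for the same partitions. We may therefore
treat each component of the nonzero pattern of $A$ separately, and assume that the pattern of
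$A^\dagger$ is connected.

For an $M$-matrix, take $V$ as in Lemma~\ref{lem:facts}(ii), apply Lemma~\ref{lem:sddm} to
$N=V^{-1}AV^{-1}$, and return $G=V^{-1}M(w)V^{-1}$. By Lemma~\ref{lem:facts}(i) all $n^2$ entries of $A$
are positive. Hence $\Ot(n^2)$ time is nearly linear. Also $\lambda_{\min}(A)\le V_{jj}\le n\|A\|$, so the
condition number of $N$ is polynomial in $n$ and that of $A$.

For a Laplacian, let $Q$ be $\lap$ without its last row and column, and let
$P=[\,I\ \ {-\one}\,]\in\R^{(n-1)\times n}$. Then $Q$ is SDDM and $\lap=P^\top QP$. Its condition number
is $n^{O(1)}$: we have $\tr Q\le n^{O(1)}$, and Cauchy--Schwarz along a path from $j$ to $n$ gives
$y_j^2\le n^{O(1)}y^\top Qy$. Since $P$ has full row rank, $\lap A\lap=\lap$ implies $Q^{-1}=PAP^\top$.
Apply Lemma~\ref{lem:sddm} to this matrix and return the Laplacian $G=P^\top M(w)P$.

To solve $Ay=b$ for $b$ in the range of $A$, take $\eps=\frac12$. On that range the eigenvalues of
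$A^{1/2}GA^{1/2}$ lie in $[\frac12,1]$. Each step $y\gets y+G(b-Ay)$ therefore reduces
$\|A^{1/2}(y-A^\dagger b)\|_2$ by at least half, at a cost of $O(n^2)$.
\end{proof}

\section{Building Spectral Approximations by a Multiplicative Update}\label{sec:build}

It remains to prove Theorem~\ref{thm:refine}. Until Section~\ref{sec:reduce} we work in the
\emph{normalized case}, in which for some unknown $w^*\ge0$,
\begin{equation}\label{eq:normal}
0\preceq L\preceq M(w^*)\preceq U\preceq\tfrac18I
\qquad\text{and}\qquad\tfrac12\le\tr M_i\le2\ \text{ for all }i.
\end{equation}
Fix $\delta\in(0,\frac19]$. Let $p$ be the least even integer above $c_0\delta^{-1}\log(nd/\delta)$, where
$c_0$ is a large absolute constant, and let $\eta=p^{-8}$ and $\nu=\eta^2/d$. The analysis uses only that $p$
exceeds a large absolute constant and that
\begin{equation}\label{eq:p}
\log(n/\nu)\le p,\qquad(24np)^{1/p}\le1+\delta .
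\end{equation}
Constants in $O(\cdot)$ are absolute and do not depend on $c_0$.

\begin{algorithm}[ht]
\caption{$\mathtt{Balance}$}\label{alg:balance}
\begin{algorithmic}[1]
\State $w\gets\nu\one$;
\For{$t=1,\dots,p^{14}$}
\State Let $X=I+M(w)-U$ and $Y=I+L-M(w)$;
\State Obtain $\tilde a_i,\tilde b_i$ within a factor $1\pm\eta$ of $a_i=M_i\bullet X^p$ and
$b_i=M_i\bullet Y^p$, for all $i$;
\State $w_i\gets\Bigl(1+\eta\,\dfrac{\tilde b_i-\tilde a_i}{\tilde b_i+\tilde a_i}\Bigr)w_i+\nu$, for all $i$;
\EndFor
\State \textbf{Return} $w$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:balance}
Under \eqref{eq:normal}, Algorithm~\ref{alg:balance} returns $w\ge0$ with
$L-\delta I\preceq M(w)\preceq U+\delta I$.
\end{theorem}

\subsection{Preliminaries}

We need one estimate on how a matrix power responds to a small perturbation.

\begin{lemma}\label{lem:power}
Let $\frac12I\preceq S\preceq2I$ and $\Phi=\tr S^p$. If $\Delta$ and $F$ are symmetric and
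$\|\Delta\|\le\frac1{4p}$, then
\begin{align}
\tr(S+\Delta)^{p+1}-\tr S^{p+1}&\le(p+1)\,\Delta\bullet S^p+O(p^2\|\Delta\|^2\Phi),\label{eq:pow1}\\
F\bullet\bigl((S+\Delta)^p-S^p\bigr)&\le\|F\|\Bigl(2p\sqrt\Phi\,\|\Delta S^{p/2}\|_F
+O(p^2\|\Delta\|^2\Phi)\Bigr).\label{eq:pow2}
\end{align}
\end{lemma}

\begin{proof}
For $m\in\{p,p+1\}$, expand $\tr[F(S+\Delta)^m]$ into words in $S$ and $\Delta$. By \eqref{eq:holder},
or trivially if $r=m$, a word with $r$ copies of $\Delta$ contributes at most
$\|F\|\|\Delta\|^r\tr S^{m-r}\le2\|F\|(2\|\Delta\|)^r\Phi$. Since $2m\|\Delta\|\le1$, we have
$\sum_{r\ge2}\binom mr(2\|\Delta\|)^r\le(2m\|\Delta\|)^2$. So the words with $r\ge2$ are covered by the error terms.

For $F=I$ and $m=p+1$, the words with $r=1$ sum to $(p+1)\Delta\bullet S^p$, which gives \eqref{eq:pow1}.
For $m=p$, work in an orthonormal eigenbasis of $S$, with eigenvalues $s_j$. The words with $r=1$ sum to
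\[
\sum_{j,l}F_{jl}\Delta_{jl}\sum_{k=0}^{p-1}s_j^ks_l^{p-1-k}.
\]
Pairing $k$ with $p-1-k$ bounds the inner sum by $\frac p2(s_j^{p-1}+s_l^{p-1})\le p(s_j^p+s_l^p)$.
By symmetry and Cauchy--Schwarz the whole expression is at most
\[
2p\sum_{j,l}|F_{jl}||\Delta_{jl}|s_l^p\le2p\,\|FS^{p/2}\|_F\|\Delta S^{p/2}\|_F
\le2p\|F\|\sqrt\Phi\,\|\Delta S^{p/2}\|_F.\qedhere
\]
\end{proof}

\subsection{The Potential Function}

For $w>0$ let $A=M(w)$, let $X,Y,a_i,b_i$ be as in Algorithm~\ref{alg:balance}, and put
\[
S=X\oplus Y,\qquad\Phi=\tr S^p,\qquad W=\sum_i(w_i-w_i^*\log w_i)M_i .
\]
The conclusion of Theorem~\ref{thm:balance} says that $S\preceq(1+\delta)I$, so we want $\Phi$ to become
small. Our potential is
\[
\Psi=p^4\tr S^{p+1}+(W\oplus W)\bullet S^p .
\]
Its second term equals $\sum_i(a_i+b_i)(w_i-w_i^*\log w_i)$, the weighted entropy from the introduction.

Call $w$ \emph{admissible} if $w\ge\nu\one$ and $A\preceq\frac12I$. In that case $w_i\le\tr A/\tr M_i\le n$,
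so $|\log w_i|\le p$ by \eqref{eq:p}. Together with \eqref{eq:dom} and \eqref{eq:normal}, this gives
\begin{equation}\label{eq:adm}
\tfrac12I\preceq S\preceq\tfrac32I,\qquad\|W\|\le\tfrac12+\tfrac p8\le p,
\qquad\text{and hence}\qquad\tfrac13p^4\Phi\le\Psi\le2p^4\Phi .
\end{equation}
In particular $a_i,b_i>0$, and we can define
\[
g_i=\frac{b_i-a_i}{b_i+a_i},\qquad D=\sum_ig_iw_iM_i,\qquad D^*=\sum_ig_iw_i^*M_i,\qquad
E=\sum_iw_ig_i^2(a_i+b_i).
\]
To first order, a step moves $A$ by $\eta D$ and $W$ by $\eta(D-D^*)$. The next lemma says that $E$ measures the
descent of $\tr S^{p+1}$, that $E$ also controls the size of the step, and that the entropy falls
when the eigenvalues of $S$ above $1$ dominate.

\begin{lemma}\label{lem:direction}
If $w$ is admissible, then
\[
D\bullet(X^p-Y^p)=-E,\qquad D^2\bullet(X^p+Y^p)\le E,\qquad(D-D^*)\bullet(X^p+Y^p)\le(I-S)\bullet S^p.
\]
\end{lemma}

\begin{proof}
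The first claim follows from $a_i-b_i=-g_i(a_i+b_i)$. For the second, $A\preceq I$ gives
\[
0\preceq\sum_iw_i(g_iI-D)M_i(g_iI-D)=\sum_iw_ig_i^2M_i-2D^2+DAD\preceq\sum_iw_ig_i^2M_i-D^2,
\]
which is a case of Kadison's inequality. Take the inner product with $X^p+Y^p$. In the third claim the
left side is $\sum_i(w_i-w_i^*)(b_i-a_i)$, which equals
\[
(M(w^*)-A)\bullet X^p+(A-M(w^*))\bullet Y^p\le(U-A)\bullet X^p+(A-L)\bullet Y^p=(I-S)\bullet S^p.\qedhere
\]
\end{proof}

\subsection{Solving the Normalized Case}

\begin{lemma}\label{lem:step}
Let $w,w'$ be consecutive iterates, both admissible, and use primes for quantities at $w'$. Then
$\Psi'\le\bigl(1-\frac{\eta}{2p^5}\bigr)\Psi+2n\eta$.
\end{lemma}

\begin{proof}
The ratio used by the algorithm is $g_i+O(\eta)$, so $w_i'=(1+\eta g_i+O(\eta^2))w_i+\nu$. In particular
$\log w_i'\ge\log w_i+\eta g_i-O(\eta^2)$. By \eqref{eq:dom} and $\nu\sum_iM_i\preceq2\eta^2I$,
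\[
\|A'-A-\eta D\|=O(\eta^2),\qquad W'-W\preceq\eta(D-D^*)+O(\eta^2)I .
\]
Thus $\Delta=S'-S$ is within $O(\eta^2)$ of $\eta(D\oplus(-D))$ in operator norm. As $\|D\|\le\frac12$,
we have $\|\Delta\|\le\eta$. The first two claims of Lemma~\ref{lem:direction} give
\[
\Delta\bullet S^p=-\eta E+O(\eta^2\Phi),\qquad\|\Delta S^{p/2}\|_F\le\eta\sqrt E+O(\eta^2\sqrt\Phi).
\]
Now $\Psi'-\Psi$ is the sum of the three left sides below. We bound the first by \eqref{eq:pow1}, the second by
\eqref{eq:pow2} and $\|W'\|\le p$, and the third by the last claim of Lemma~\ref{lem:direction}:
\begin{align*}
p^4\bigl(\tr(S')^{p+1}-\tr S^{p+1}\bigr)&\le-\eta p^5E+O(p^6\eta^2\Phi),\\
(W'\oplus W')\bullet\bigl((S')^p-S^p\bigr)&\le2\eta p^2\sqrt{E\Phi}+O(p^3\eta^2\Phi),\\
(W'-W)\bullet(X^p+Y^p)&\le\eta\,(I-S)\bullet S^p+O(\eta^2\Phi).
\end{align*}
The first line pays for the second, because $2p^2\sqrt{E\Phi}\le p^5E+\Phi/p$. The error terms total
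$O(\eta\Phi/p^2)$, which is at most $\eta\Phi/p$. In terms of the eigenvalues $s_1,\dots,s_{2n}$ of $S$, we obtain
\[
\Psi'-\Psi\le\frac{2\eta\Phi}p+\eta\,(I-S)\bullet S^p
=-\frac{\eta\Phi}p+\eta\sum_{j=1}^{2n}s_j^p\Bigl(1+\frac3p-s_j\Bigr).
\]
For $c=1+3/p$, the function $s^p(c-s)$ on $s\ge0$ is largest at $s=pc/(p+1)$, where it is at most
$c^{p+1}/(p+1)\le e^4/(p+1)\le1$. So the sum is at most $2n$. Finally $\Phi\ge\Psi/(2p^4)$ by \eqref{eq:adm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:balance}]
Use a subscript $t$ for values after $t$ steps. We show by induction that $A_t\preceq\frac38I$.
Initially $A_0\preceq2\eta^2I$, and so $\Phi_0\le2n(9/8)^p$. Suppose the claim holds before step $t$.
Then $A_t\preceq(1+\eta)A_{t-1}+2\eta^2I\preceq\frac12I$, and the update keeps every weight at least $\nu$.
So the iterates $0,\dots,t$ are admissible. With $\theta=1-\frac12p^{-13}$, Lemma~\ref{lem:step} gives
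$\Psi_t\le\theta^t\Psi_0+4np^5$. By \eqref{eq:adm},
\begin{equation}\label{eq:final}
\|S_t\|^p\le\Phi_t\le6\theta^t\Phi_0+12np\le12n\,\theta^t(9/8)^p+12np .
\end{equation}
The right side is at most $24np(9/8)^p$, so \eqref{eq:p} gives $\|S_t\|\le\frac98(1+\delta)\le\frac54$.
Hence $A_t=X_t-I+U\preceq\frac38I$, completing the induction.

At $t=p^{14}$ we have $\theta^t\le e^{-p/2}\le(8/9)^p$. Then \eqref{eq:final} gives
$\|S_t\|\le(24np)^{1/p}\le1+\delta$.
\end{proof}

\subsection{Reduction to the Normalized Case}\label{sec:reduce}

\begin{proof}[Proof of Theorem~\ref{thm:refine}]
Let $R=(8H)^{-1/2}$. This matrix appears only in the analysis. Using Lemma~\ref{lem:sketch} with
$F=Z/\sqrt8$, estimate each $\tr(RM_iR)$ within a factor $1\pm\frac12$. An estimate of zero means that
$M_i=0$, and we discard that matrix. Divide every other $M_i$ by its estimate, which only rescales the weights.
Now \eqref{eq:normal} holds for the matrices $RM_iR$, with $U=RBR$ and $L=\gamma U$.

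Run Algorithm~\ref{alg:balance} on these matrices with $\delta=\eps\gamma/(16\kappa)$. Since
$H\preceq\kappa B$, we have $\delta I\preceq\frac12\eps\gamma U$. Theorem~\ref{thm:balance} therefore gives
\[
(1-\tfrac\eps2)\gamma B\preceq M(w)\preceq(1+\tfrac\eps2)B,
\]
and $w/(1+\frac\eps2)$ solves Problem~\ref{prob:main}.

It remains to supply the estimates. Here $X=I+R(M(w)-B)R$, so
\[
RX=KR\qquad\text{for}\qquad K=I+\tfrac18\bigl(H^{-1}M(w)-H^{-1}B\bigr).
\]
Let $F=K^{p/2}Z/\sqrt8$. Then $FF^\top=(K^{p/2}R)(K^{p/2}R)^\top=RX^pR$, and so
$a_i=(RM_iR)\bullet X^p=M_i\bullet FF^\top$. A product with $F$ takes time $O(p(\T+\T_{MV}))$, and
Lemma~\ref{lem:sketch} provides the $\tilde a_i$. The $\tilde b_i$ are obtained in the same way from
$K=I+\frac18(\gamma H^{-1}B-H^{-1}M(w))$. We use fresh random signs in each of the $p^{14}$ steps and take a
union bound. Since $\eta^{-2}=p^{16}$, the total time is
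$O\bigl(p^{31}\log(dp/\zeta)(\T+\T_{MV}+\T_{QF})\bigr)$, where $p=\Ot(\kappa/(\eps\gamma))$.
\end{proof}

\appendix
\section{Facts about $M$-Matrices}\label{sec:facts}

\begin{proof}[Proof of Lemma~\ref{lem:facts}]
(i) Let $Q$ be a PD Z-matrix. Then $P=I-Q/\|Q\|$ is entrywise nonnegative and has eigenvalues in $[0,1)$.
So $Q^{-1}=\|Q\|^{-1}\sum_{k\ge0}P^k$ is entrywise nonnegative. Its $(j,l)$ entry is positive whenever $j=l$ or
a path joins $j$ to $l$ in the nonzero pattern of $Q$.

(ii) By the proof of (i), $A\one$ is entrywise positive. Hence $VA^{-1}V$ is a PD Z-matrix. Its vector of row sums
is $VA^{-1}A\one=V\one\ge0$.

(iii) The matrix $J=(I+\sigma Q)^{-1}$ is entrywise nonnegative by (i), and
\[
(Q^{-1}+\sigma I)^{-1}=\sigma^{-1}(I-J)=JQ .
\]
The first expression is PD, the second is a Z-matrix, and the third has row sums $J(Q\one)\ge0$.
\end{proof}

\end{document}
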